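# Hereditary Regularity of Best Approximation in the Mean by Analytic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best approximant, from the Bergman space $A^p$, $1\le p<\infty$, to a function on the unit disk. For $0<\alpha\le 1$, the approximant inherits the class $\mathrm{Lip}\,\alpha$ precisely when $\alpha<\min(1,2/p)$. It is continuous on the closed disk whenever the given function is Dini continuous. This answers two questions of Khavinson, McCarthy and Shapiro. We also obtain the optimal form of their theorem on Sobolev functions.

## 1. Introduction.

Let $\mathbf D$ be the unit disk and $\mathbf T$ its boundary. Put $dA=dx\,dy/\pi$, $d\sigma=d\theta/2\pi$ and $d(z)=1-|z|$. Throughout,

$$1\le p<\infty,\qquad \frac1p+\frac1q=1,\qquad \gamma=\min\Big(1,\frac2p\Big).$$

Given $\omega\in L^p(\mathbf D)$, we write $f$ for a best approximant to $\omega$ in the Bergman space $A^p$, and $F=\omega-f$ for the error.

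Khavinson, McCarthy and Shapiro [KMS] proved that $\omega\in W^{1,p}$ implies $f\in H^p$. They also found a continuous $\omega$ whose best $A^1$ approximant is unbounded. They left open the following questions (see their Sections 4 and 7).

(i) If $\omega$ is real-analytic on $\overline{\mathbf D}$, is $f$ Hölder continuous, or at least continuous, on $\overline{\mathbf D}$?

(ii) If $p=1$ and $\omega$ is Hölder continuous on $\overline{\mathbf D}$, is $f$ continuous on $\overline{\mathbf D}$?

We show that both answers are yes, and we determine the exponents.

For $p=2$ one has $f=P\omega$, with $P$ the Bergman projection, and our results are classical. The analogue for uniform approximation on the circle is due to Carleson and Jacobs [CJ]. The closest work in $A^p$ concerns the related problem of maximizing a linear functional, surveyed in [BK]. For that problem, Ryabykh [R] and Ferguson [F1, F2] obtained Hardy space estimates, and Khavinson and Stessin [KS] treated polynomial kernels by PDE methods. Ferguson [F3] sharpened the mean smoothness method of [KMS] and deduced Hölder continuity for certain weights that blow up on $\mathbf T$. We know of no earlier answer to (i) or (ii) for $p\neq2$.

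We use the standard duality criterion [KMS, Theorem 2.2]. Let $J(w)=|w|^p/w$ and $J(0)=0$. Then $f\in A^p$ is a best approximant if and only if there is a function $g$ with

$$g=J(F)\ \text{ where }F\ne0,\qquad \int_{\mathbf D}g\varphi\,dA=0\quad(\varphi\in A^p).\tag{1.1}$$

Where $F=0$, we require $g=0$ if $p>1$, and $|g|\le1$ if $p=1$. The best approximant is unique if $p>1$ or if $\omega$ is continuous ([Kh]; [KMS, Theorem 3.1]). Standard facts about $H^p$ can be found in [D].

We twice reduce to smooth $\omega$ as follows. Dilating and mollifying gives functions $\omega_j\to\omega$ in $L^p$ that are smooth near $\overline{\mathbf D}$. This does not increase the modulus of continuity, and the convergence holds in $W^{1,t}$ if $\omega\in W^{1,t}$. A subsequence of the best approximants to $\omega_j$ converges locally uniformly, and by Fatou's lemma the limit is a best approximant to $\omega$.

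The paper is arranged as follows. In Section 2 we find the exact Hardy class of $f$ for Sobolev data. In particular, $H^p$ improves to $H^{p/(2-p)}$ for $\omega\in W^{1,p}$, $1<p<2$.

Section 3 contains a Liouville theorem in the half-plane, which is the source of the exponent $2/p$.

In Section 4 we prove the main result: $f$ inherits every modulus of continuity of order less than $\gamma$, in the form of an estimate for $f'$.

In Section 5 we show that $f\in\mathrm{Lip}\,\gamma$ as soon as $\omega$ has smoothness of order greater than $\gamma$.

Section 6 gives examples showing that these results are sharp.

## 2. Best approximation of Sobolev functions.

**Theorem 2.1.** *Let $2p/(p+1)\le t<2$ and $s=t/(2-t)$. Every $\omega\in W^{1,t}(\mathbf D)$ has a best approximant $f\in H^s$, with*
$$\|f\|_{H^s}\le C(p,t)\|\omega\|_{W^{1,t}}.$$
*The exponent $s$ cannot be increased.*

We begin with a variational form of the boundary identity used in [R], [KMS] and [F2].

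**Lemma 2.2.** *Let $\omega$ be smooth near $\overline{\mathbf D}$. Then $f$ is bounded. If $V$ is analytic near $\overline{\mathbf D}$ with $\operatorname{Re}V>0$ there, and $X=zV$, then*

$$\frac2p\int_{\mathbf T}|F|^p\operatorname{Re}V\,d\sigma\le\operatorname{Re}\int_{\mathbf D}g\Big(X\omega_z+\overline X\omega_{\bar z}+\frac2pX'\omega\Big)dA.\tag{2.1}$$

**Proof of the Lemma.** For small $\tau>0$, the map $\Phi_\tau=ze^{-\tau V}$ sends $\overline{\mathbf D}$ univalently into $\mathbf D$. Put $T_\tau v=(v\circ\Phi_\tau)(\Phi_\tau')^{2/p}$. Since $g$ annihilates $f$ and $T_\tau f$,

$$\int|F|^p\,dA=\int g\omega\,dA=\int g(\omega-T_\tau\omega)\,dA+\int g\,T_\tau F\,dA.$$

Young's inequality gives $|g\,T_\tau F|\le|F|^p/q+|T_\tau F|^p/p$. After a change of variables we obtain

$$\frac1p\int_{\mathbf D\setminus\Phi_\tau(\mathbf D)}|F|^p\,dA\le\operatorname{Re}\int g(\omega-T_\tau\omega)\,dA.$$

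Divided by $\tau$, the right side tends to the right side of (2.1). Taking $V=1$ shows that $f\in H^p$, since integral means increase. For general $V$, the curve $\Phi_\tau(\mathbf T)$ has the form $r=1-\tau\operatorname{Re}V(e^{i\theta})+O(\tau^2)$. So Fatou's lemma gives (2.1).

Now take $V=(1+\bar az)/(1-\bar az)$ with $a\in\mathbf D$. As $\int gX'\,dA=0$, we may replace $\omega$ by $\omega-\omega(a)$ in the last term of (2.1). Hence the Poisson integral of $|F|^p$ at $a$ is at most

$$C\int_{\mathbf D}\frac{|g(z)|}{|1-\bar az|}\,dA(z).$$

Since $f\in H^p$, we have $|g|\le Cd^{-1+1/p}$, so this is bounded independently of $a$. Thus $f\in H^\infty$. $\triangleleft$

**Proof of the Theorem.** We may assume that $\omega$ is smooth, so that $g$ is bounded. Let $u(z)=\int g(w)(z-w)^{-1}dA(w)$. Then $u$ is continuous and $\bar\partial u=g$ in $\mathbf D$. By (1.1), $u$ vanishes off $\mathbf D$, and for $z\in\mathbf D$

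$$u(z)=\int_{\mathbf D}\frac{g(w)}{z-w}\Big(\frac{1-|z|^2}{1-\bar zw}\Big)^2dA(w).$$

Since $|1-\bar zw|\ge\max(d(z),|z-w|)$, it follows that $|u|\le Cd\,Mg$, where $M$ is the Hardy–Littlewood maximal operator. Also $\int gX'\omega\,dA=-\int uX'\omega_{\bar z}\,dA$. Therefore

$$\int_{\mathbf T}|F|^p\operatorname{Re}V\,d\sigma\le C\int_{\mathbf D}Mg\,|\nabla\omega|\,\big(|X|+d|X'|\big)\,dA.$$

Apply Hölder's inequality with exponents $2s/(p-1)$, $t$ and $b=2s/(s-p)$, and use $\|dX'\|_b\le C\|X\|_b$. The right side is at most

$$C\|F\|_{2s}^{p-1}\|\nabla\omega\|_t\|V\|_b.$$

If $s=p$, take $V=1$. If $s>p$, let $\operatorname{Re}V$ run through the positive trigonometric polynomials, with $V(0)$ real. The inclusion $H^{b/2}\subset A^b$ and M. Riesz's theorem give $\|V\|_b\le C\|\operatorname{Re}V\|_{L^{b/2}(\mathbf T)}$, and $b/2$ is conjugate to $s/p$. In both cases,

$$\|F\|_{L^s(\mathbf T)}^p\le C\|F\|_{2s}^{p-1}\|\nabla\omega\|_t.$$

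Now $H^s\subset A^{2s}$, and $W^{1,t}$ embeds in $L^{2s}(\mathbf D)$ and has traces in $L^s(\mathbf T)$. As $\|f\|_{H^s}$ is finite, the estimate follows.

For $s'>s$, the function $(1-z)^{-1/s'}$ lies in $W^{1,t}$, is its own best approximant, and is not in $H^{s'}$. $\triangleleft$

## 3. A Liouville theorem in the half-plane.

Let $\mathbf H$ be the upper half-plane, and write $z=x+iy$ and $\langle z\rangle=1+|z|$. By a *test function* we mean an analytic function $\varphi$ on $\mathbf H$ with $|\varphi|\le C\langle z\rangle^{-10}$.

**Theorem 3.1.** *Let $0\le\alpha\le\gamma$. Suppose that $F$ is analytic in $\mathbf H$, that*

$$y|F'(z)|\le\max(1,y^\alpha),\tag{3.1}$$

*and that $\int_{\mathbf H}J(F)\varphi\,dA=0$ for every test function $\varphi$. Then $F$ has boundary values a.e., and $|F|^p=Q$ a.e. on $\mathbf R$, where $Q$ is a polynomial of degree at most $p\alpha$. If $\deg Q<2$, and in particular if $p\alpha<2$, then $F$ is constant.*

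**Proof.** Write $g=J(F)$, $\rho=|F|^p$ and $E(z)=\langle z\rangle^2/y$. Join $i$ to $z$ by the polygonal path through $i\langle z\rangle$ and $x+i\langle z\rangle$. Integrating (3.1) along it gives

$$|F|\le C_\varepsilon\langle z\rangle^\alpha E^\varepsilon\qquad\text{for every }\varepsilon>0.\tag{3.2}$$

For $\operatorname{Im}b<0$, define

$$u(z)=\int_{\mathbf H}\frac{g(w)}{z-w}\Big(\frac{z-b}{w-b}\Big)^{10}dA(w).$$

This does not depend on $b$, since two such kernels differ by a test function of $w$. The choice $b=-i$ shows that $u$ is continuous and $\bar\partial u=g$. The choice $b=\bar z$ gives

$$|u(z)|\le Cy\int_{\mathbf H}|g(x+y\zeta)|\,k(\zeta)\,dA(\zeta),\qquad k(\zeta)=|\zeta-i|^{-1}|\zeta+i|^{-10}.\tag{3.3}$$

In particular, $|u|\le C_\varepsilon y\langle z\rangle^{(p-1)\alpha}E^\varepsilon$. Now put

$$Q=\rho+\frac p2uF'-\partial_x(uF).\tag{3.4}$$

**Assertion 1.** *$Q$ is analytic in $\mathbf H$. It has a primitive $Q_1$ that is continuous on $\overline{\mathbf H}$ and satisfies $|Q_1|\le C_\varepsilon\langle z\rangle^{p\alpha+1+\varepsilon}$.*

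**Proof of Assertion 1.** In the sense of distributions,
$$\bar\partial(uF)=\rho,\qquad \frac p2\bar\partial(uF')=\frac p2gF'=\partial\rho.$$
Since $\partial_x=\partial+\bar\partial$, we get $Q=\frac p2uF'-\partial(uF)$, and so $\bar\partial Q=0$.

Average (3.4) against a radial bump supported in the disk with center $z$ and radius $y/2$, and integrate the last term by parts. This gives $|Q|\le C_\varepsilon\langle z\rangle^{p\alpha}E^\varepsilon$. The assertion follows by integrating along the same path as before.

**Assertion 2.** *The function $(z+i)^{-7}F$ belongs to $H^p(\mathbf H)$. Moreover, $Q$ is a polynomial of degree at most $p\alpha$, and $Q=|F|^p$ a.e. on $\mathbf R$.*

**Proof of Assertion 2.** Let $\eta(x)=(1+x^2)^{-2}$, and put

$$A(y)=\int\rho(x+iy)\eta(x)\,dx,\qquad B(y)=\|u(\cdot+iy)/y\|_{L^q(\eta\,dx)}.$$

By (3.2), $A(y)\le Cy^3$ for $y\ge1$. Also $A_\kappa:=\sup_{y\le1}y^\kappa A(y)$ is finite for each $\kappa>0$.

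Multiply (3.4) by $\eta$ and integrate in $x$. Integrate by parts in the terms $Q=\partial_xQ_1$ and $\partial_x(uF)$. Using (3.1), we find

$$A(y)\le C+CB(y),\qquad 0<y\le1.$$

If $p=1$, then $B$ is bounded by (3.3). If $p>1$, we use (3.3), Minkowski's inequality and $\eta(x)\le C\langle\xi\rangle^4\eta(x+\xi)$ to get

$$B(y)\le C\int_{\mathbf H}\langle\zeta\rangle^4A(y\operatorname{Im}\zeta)^{1/q}k(\zeta)\,dA(\zeta),\qquad 0<y\le1.$$

Hence $A_\kappa\le C(1+A_\kappa^{1/q})$, with $C$ independent of $\kappa\in(0,\frac12]$. Letting $\kappa\to0$, we see that $A$, and then $B$, is bounded on $(0,1]$. This proves the first claim.

Now let $y\to0$. The quantity $y|F'(x+iy)|$ is bounded, and it tends to zero wherever $F$ has a nontangential limit. Since $B$ is bounded, Hölder's inequality gives $uF'\to0$ in $L^1(\eta\,dx)$. Also $uF\to0$ locally uniformly, and $\rho(\cdot+iy)\to|F|^p$ in $L^1_{\rm loc}(\mathbf R)$.

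So (3.4) shows that $\partial_xQ_1=|F|^p$ on $\mathbf R$ as distributions. Thus $\operatorname{Im}Q_1$ is constant on $\mathbf R$. By reflection and Assertion 1, $Q_1$ is a polynomial of degree at most $p\alpha+1$.

**End of the proof of the theorem.** Suppose $\deg Q<2$. Since $Q\ge0$ on $\mathbf R$, it is constant. If $Q=0$, then $F=0$. Otherwise, we multiply $F$ by a constant so that $Q=1$. By Assertion 2, $F$ is in the Smirnov class, so it is an inner function. In particular, $|u|\le Cy$.

The function $v=1-\rho$ is bounded, nonnegative and superharmonic, with boundary values zero a.e. Hence

$$v(z)=\frac1{2\pi}\int G(z,w)\,d\mu(w),\qquad G(z,w)=\log\Big|\frac{z-\bar w}{z-w}\Big|,\qquad \mu=\Delta\rho\ge0.$$

If $\varphi$ is a test function, so is $F\varphi$, and therefore $\int\rho\varphi\,dA=0$. Also $\int\varphi\,dA=0$, by Cauchy's theorem on horizontal lines. Thus $\int v\varphi\,dA=0$. Multiplying by $(1-i\varepsilon z)^{-7}$ and letting $\varepsilon\to0$, we may apply this to

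$$\varphi=\Psi',\qquad \Psi(z)=\frac1{z+i}-\frac1{z+iR},\qquad R>1.$$

We have $\int G(z,w)\Psi'(z)\,dA(z)=i(\operatorname{Im}w)\Psi(w)$. Indeed, both sides are bounded, vanish on $\mathbf R$, and have the same Laplacian. By Fubini's theorem, $\int y\Psi\,d\mu=0$. The imaginary part of this identity is

$$\int\Big(\frac{y(y+1)}{|z+i|^2}-\frac{y(y+R)}{|z+iR|^2}\Big)d\mu(z)=0.$$

Since $G(iR,z)\ge2Ry/|z+iR|^2$, it follows that

$$\int\Big(\frac{y^2}{|z+i|^2}-\frac{y^2}{|z+iR|^2}\Big)d\mu\le\int\frac{Ry}{|z+iR|^2}\,d\mu\le\pi v(iR).$$

The integrand on the left is positive and increases with $R$. So

$$\int\frac{y^2}{|z+i|^2}\,d\mu\le\pi\liminf_{R\to\infty}v(iR)\le\pi.\tag{3.5}$$

Consequently $\mu(RK)\to0$ as $R\to\infty$, for each compact $K\subset\mathbf H$. Choose $R_j\to\infty$ so that $F(R_jz)$ converges locally uniformly. The limit has $\Delta|\cdot|^p=0$, so it is a constant $c$.

Integrate (3.4) along the segment from $iR_j$ to $iR_j+LR_j$, and divide by $R_j$. Since $Q=1$ and $|u|\le Cy$, we obtain in the limit $L(1-|c|^p)\le C$. As $L$ is arbitrary, $|c|=1$. Thus $v(iR_j)\to0$, and (3.5) gives $\mu=0$. So $F$ is constant. $\triangleleft$

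**Remarks.**

(i) The function $F=z^{2/p}$, with $Q=z^2$, shows that the condition $p\alpha<2$ is needed when $p\ge2$.

(ii) The function $Q$ localizes the Ryabykh–Ferguson formula for $|F|^p$ on the circle. The use of the positive measure $\Delta|F|^p$ is modeled on the theory of contractive divisors [H], [DKSS].

## 4. Hereditary continuity of the best approximant.

Call $\psi:(0,\infty)\to(0,\infty)$ an *$\alpha$-majorant* if $\psi(t)$ is nondecreasing and $\psi(t)/t^\alpha$ is nonincreasing.

**Theorem 4.1.** *Let $0\le\alpha<\gamma$, and let $\psi$ be an $\alpha$-majorant. Suppose that $\omega$ is measurable and*

$$|\omega(z)-\omega(w)|\le\psi(|z-w|),\qquad z\neq w\in\mathbf D.\tag{4.1}$$

*Then $\omega$ has a best approximant $f\in A^p$ with*

$$|f'(z)|\le C(p,\alpha)\,\frac{\psi(1-|z|)}{1-|z|}.\tag{4.2}$$

The proof is by rescaling, in the manner of Simon's proof of the Schauder estimates [S]. We state the rescaling step in a form that also serves in Section 5.

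Let $0\le\alpha\le\gamma$. Suppose that $\omega_k$ satisfies (4.1) with an $\alpha$-majorant $\psi_k$, that $f_k$ is a best approximant to $\omega_k$, and that the numbers

$$\Theta_k=\sup_{\mathbf D}\frac{d\,|f_k'|}{\psi_k(d)}$$

are finite and tend to infinity. Call a sequence $a_k\in\mathbf D$ *admissible* if the quotient at $a_k$ is at least $\Theta_k/4$. After rotations we may take $a_k=1-d_k\ge0$. Put

$$\lambda_k=\Theta_k\psi_k(d_k),\qquad \tilde F_k(w)=\lambda_k^{-1}F_k(1+id_kw),\qquad c_k=\tilde F_k(i).$$

The function $\tilde F_k$ is defined in the disk $D_k\subset\mathbf H$ with center $i/d_k$ and radius $1/d_k$.

**Lemma 4.2.** *For every admissible sequence:*

(a) *$d_k\to0$.*

(b) *If $c_k$ is bounded, a subsequence of $\tilde F_k$ converges locally uniformly to a nonconstant function satisfying the hypotheses of Theorem 3.1.*

(c) *If $\alpha<1$, then $c_k$ is bounded.*

**Proof of the Lemma.** Comparison with the constant $\omega_k(0)$ gives $\|f_k-\omega_k(0)\|_p\le2\psi_k(1)$. Also $\psi_k(1)\le\psi_k(d_k)/d_k$. The usual pointwise estimates in $A^p$ now give

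$$\Theta_k\le Cd_k^{-3},\qquad |c_k|\le Cd_k^{-3}.$$

This proves (a).

Let $z=1+id_kw$ and $R=|1-a_kz|$. Then $d_k\le R\le d_k\langle w\rangle$ and $|z-a_k|\le R$. The hyperbolic geodesic from $a_k$ to $z$ has length at most $\log\big(4R^2/(d_kd(z))\big)$, and $d\le2R$ along it. Hence $h_k=\tilde F_k-c_k$ satisfies

$$|h_k(w)|\le C\langle w\rangle^\alpha\log\frac{4\langle w\rangle^2}{\operatorname{dist}(w,\partial D_k)}.$$

Extend all functions by zero outside $D_k$. Since $\alpha\le1$ and $p\alpha\le2$,

$$|h_k|+|h_k|^{\max(1,p-1)}\ \text{ is bounded in }L^2(\langle w\rangle^{-10}dA).\tag{4.3}$$

The contribution of $\omega_k$ to $h_k$ is $O(\langle w\rangle^\alpha/\Theta_k)$. So, along a subsequence, $h_k$ converges locally uniformly to an analytic function $h$. This function satisfies (3.1), and $|h'(i)|\ge\frac14$. Finally, $\tilde g_k(w)=\lambda_k^{1-p}g_k(1+id_kw)$ annihilates every test function.

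For (b), let $c_k\to c$. Since $c+h$ is nonconstant, $\tilde g_k\to J(c+h)$ a.e. By (4.3) we may pass to the limit in $\int\tilde g_k\varphi\,dA=0$.

For (c), suppose that $|c_k|\to\infty$ along a subsequence. Multiplying $\omega_k$ by a unimodular constant, we may assume $c_k>0$. On $D_k$ put $G_k=c_k^{2-p}\tilde g_k-c_k$. Expanding $J$ about $1$, we find

$$G_k\to\frac p2\bar h+\Big(\frac p2-1\Big)h,\qquad |G_k|\le C\big(|h_k|+|h_k|^{\max(1,p-1)}\big).$$

For a test function $\varphi$, the mean value property gives

$$\int G_k\varphi\,dA=-c_kd_k^{-2}\varphi(i/d_k)=O(d_k^5).$$

Cauchy's theorem on horizontal lines gives $\int h\varphi\,dA=0$. So (4.3) yields $\int\bar h\varphi\,dA=0$.

Take $\varphi=(z-\bar a)^{-10}$ with $a\in\mathbf H$. Computing by residues on horizontal lines, we find that the integral is a nonzero multiple of $\overline{h^{(8)}(a)}$. Thus $h$ is a polynomial. As $h'(iy)=O(y^{\alpha-1})$ and $\alpha<1$, it is constant. This contradicts $h'(i)\ne0$. $\triangleleft$

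**Proof of the Theorem.** We may assume that $\omega$ is smooth. We may also assume $\psi(0+)>0$, by replacing $\psi(t)$ with $\psi(\max(t,\delta))$ and letting $\delta\to0$ at the end. By Lemma 2.2, $f$ is bounded, so $\sup d|f'|/\psi(d)$ is finite.

If these suprema had no bound depending only on $p$ and $\alpha$, Lemma 4.2 would produce a nonconstant function satisfying the hypotheses of Theorem 3.1. This is impossible, since $p\alpha<2$. $\triangleleft$

**Corollary 4.3.** *Let $\omega$ be continuous on $\overline{\mathbf D}$, with modulus of continuity $\varpi$.*

(a) *If $\omega\in\mathrm{Lip}\,\alpha$ with $0<\alpha<\gamma$, then $f\in\mathrm{Lip}\,\alpha$, and its Hölder seminorm is at most $C(p,\alpha)$ times that of $\omega$.*

(b) *If $\int_0^1\varpi(t)\,dt/t<\infty$, then $f$ is continuous on $\overline{\mathbf D}$.*

(c) *In all cases, $f$ belongs to the little Bloch space.*

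**Proof.** For (a), take $\psi$ to be a multiple of $t^\alpha$, and use the Hardy–Littlewood characterization of $\mathrm{Lip}\,\alpha$ [D, Chapter 5]. For (b) and (c), take $\alpha=\gamma/2$ and

$$\psi(t)=\alpha\int_1^\infty\varpi(ts)s^{-\alpha-1}ds.$$

This is an $\alpha$-majorant with $\psi\ge\varpi$ and $\psi(0+)=0$, which gives (c). By Fubini's theorem, $\psi$ satisfies the Dini condition when $\varpi$ does. In that case (4.2) is integrable along radii, uniformly in the angle, which gives (b). $\triangleleft$

**Remarks.**

(i) Part (a) answers both questions of the Introduction. When $p\le2$, every Hölder exponent $\alpha<1$ is inherited.

(ii) Taking $\psi$ constant shows that every bounded $\omega$ has a best approximant in the Bloch space.

(iii) For $p>2$ we have $W^{1,p}\subset\mathrm{Lip}(1-2/p)$. So the hypothesis of [KMS, Theorem 4.1] already makes $f$ Hölder continuous.

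## 5. The critical exponent.

**Theorem 5.1.** *Let $p>2$ and $\omega\in\mathrm{Lip}\,\beta$ with $2/p<\beta<1$, or let $p\le2$ and $\omega\in C^{1,\beta}(\overline{\mathbf D})$ with $0<\beta<1$. Then $f\in\mathrm{Lip}\,\gamma$.*

**Proof.** Normalize $\omega$ so that $|\omega(z)-\omega(w)|\le|z-w|^\gamma$. Take $\delta_k\to0$, and put

$$\psi_k(t)=\max\big(t^\gamma,(\delta_kt)^{\gamma/2}\big).$$

These are $\gamma$-majorants, and the corresponding $\Theta_k$ are finite by Corollary 4.3. If the $\Theta_k$ are bounded, then $|f'|\le Cd^{\gamma-1}$, and we are done.

Suppose instead that $\Theta_k\to\infty$. Choose $a=a_k$ at which the quotient is at least $\Theta_k/2$, and rotate as before. Write

$$R=|1-az|,\qquad \Lambda=\lambda_kd_k^{-\gamma}\ge\Theta_k.$$

Since $\int_0^t\psi_k(s)\,ds/s\le C\psi_k(t)$, the Hardy–Littlewood argument gives $|F(z)-F(w)|\le C\Theta_k\psi_k(|z-w|)$. So the $\tilde F_k$ are locally equicontinuous up to the boundary, and

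$$|F(z)-F(a)|\le C\Lambda R^\gamma.\tag{5.1}$$

**The case $p>2$.** By Lemma 4.2, $c_k$ is bounded, and so $|F|\le C\Lambda R^\gamma$. A subsequence of $\tilde F_k$ has a nonconstant limit, whose modulus to the power $p$ equals a polynomial $Q(x)=Q_2x^2+\cdots$ on $\mathbf R$. By Theorem 3.1, it suffices to show that $Q_2=0$.

Let $P_a(\theta)$ be the Poisson kernel. Then $|P_a''|\le Cd_kR^{-4}$. Substitute $\theta=d_kx$ and use dominated convergence to get

$$\Lambda^{-p}\int_{\mathbf T}|F|^pP_a''\,d\sigma\longrightarrow\frac1{2\pi}\int_{\mathbf R}Q(x)\Big(\frac2{1+x^2}\Big)''dx=2Q_2.\tag{5.2}$$

On the other hand, $P_a''=-2\operatorname{Re}\varphi$ on $\mathbf T$, where $\varphi=az(1+az)(1-az)^{-3}$. Let $\omega_1$ be the harmonic extension of $\omega|_{\mathbf T}$, and let $F_1=\omega_1-f$. Then $|\omega-\omega_1|\le Cd^\beta$ and $|\nabla\omega_1|\le Cd^{\beta-1}$.

The function $g$ is bounded, so it annihilates $A^1$, and $f'\in A^1$. Apply Stokes' formula to $|F_1|^pz\varphi$, and subtract the identities
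$$\int gf'z\varphi\,dA=0,\qquad \int|F|^p(z\varphi)'dA=\int g\,(\omega-\omega(a))(z\varphi)'dA.$$
This gives

$$\begin{aligned}\int_{\mathbf T}|F|^p\varphi\,d\sigma={}&\int\big[|F_1|^p-|F|^p+g\,(\omega-\omega(a))\big](z\varphi)'\,dA\\&+\frac p2\int\big[(g-J(F_1))f'+J(F_1)\,\partial\omega_1+\overline{J(F_1)\,\bar\partial\omega_1}\big]z\varphi\,dA.\end{aligned}$$

We have the estimates

$$|F_1|\le C\Lambda R^\gamma,\qquad |f'|\le\Lambda R^\gamma/d,\qquad |g-J(F_1)|\le C(\Lambda R^\gamma)^{p-2}d^\beta.$$

Since $d\le R$ and $\gamma p=2$, each integrand is at most

$$C(\Lambda R^\gamma)^{p-1}d^{\beta-1}R^{-3}=C\Lambda^{p-1}d^{\beta-1}R^{-1-\gamma}.$$

The mean of $R^{-1-\gamma}$ over a circle $|z|=1-d$ is $O(d^{-\gamma})$, and $\beta>\gamma$. So the integrals are $O(\Lambda^{p-1})$. As $\Lambda\to\infty$, (5.2) gives $Q_2=0$.

**The case $p\le2$.** Now $\gamma=1$ and $|f'(a)|\ge\Lambda/2$. For $0\le t<1$, put $\varphi_t=2z(1-tz)^{-3}$. For $h\in A^1$,

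$$\int h\varphi_t\,dA=0,\qquad \int\bar h\varphi_t\,dA=\overline{h'(t)}.\tag{5.3}$$

Subtracting from $\omega$ its first-order Taylor polynomial at $t$, we see that $\int\omega\varphi_t\,dA$ and $\int\bar\omega\varphi_t\,dA$ are bounded. If $p=2$, then $g=\bar F$, and this already shows that $f'$ is bounded.

Let $p<2$. By Lemma 4.2(b) and Theorem 3.1, no admissible sequence can have $c_k$ bounded along a subsequence. So $|c_k|\to\infty$. We derive a contradiction by moving $a$ inward.

We may assume $\kappa=F(a)>0$. Put $h=F-\kappa$. Since $p\le2$,

$$\kappa^{2-p}g=\kappa+\frac p2\bar h+\Big(\frac p2-1\Big)h+O\big(\kappa^{-1/2}|h|^{3/2}\big).$$

Fix a small $\varepsilon>0$, and put $r=\min(1,\varepsilon\kappa/\Lambda)$ and $b=1-r$. As $\kappa/\Lambda=|c_k|d_k$, we have $r\ge d_k$ for large $k$. Also $|\varphi_a-\varphi_b|\le C\min(R^{-3},rR^{-4})$. Integrate the expansion against $\varphi_a-\varphi_b$, and use (5.1) and (5.3). The result is

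$$|f'(a)-f'(b)|\le C+C\kappa^{-1/2}\Lambda^{3/2}r^{1/2}\le C+C\varepsilon^{1/2}\Lambda.$$

For $\varepsilon$ small and $k$ large, it follows that

$$r|f'(b)|\ge\Lambda r/4\ge\Theta_k\psi_k(r)/4.$$

So the points $b$ form an admissible sequence. By Lemma 4.2(a), $r\to0$, and hence $\kappa=\Lambda r/\varepsilon$. Then (5.1) gives

$$|F(b)|\le C_\varepsilon\Lambda r\le4C_\varepsilon r|f'(b)|\le4C_\varepsilon\Theta_k\psi_k(r).$$

Thus the new admissible sequence has bounded $c_k$, which is the desired contradiction. $\triangleleft$

## 6. Functions with irregular best approximants.

Let $\chi\ge0$ be a smooth radial function that vanishes near $0$ and equals $1$ for $|z|\ge\frac12$. Let $j$ be $0$ or $2/p$. Let $L$ be analytic in $\mathbf D$, with $\operatorname{Re}L>0$ and at most logarithmic growth. Put

$$K=(1-z)^jL,\qquad F=\chi z^{-2}Ke^{-ip\arg L}.$$

The map $J$ is multiplicative, and

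$$J(Le^{-ip\arg L})=L^{p-1},\qquad J\big((1-z)^{2/p}\big)=(1-\bar z)(1-z)^{1-2/p}.$$

On the circle $|z|=r$ we have $z^2(1-\bar z)=z(z-r^2)$. So on each such circle, $J(F)$ agrees with an analytic function vanishing at $0$. Hence $J(F)$ annihilates $A^p$.

Let $\ell$ be the first-order Taylor polynomial of $K$ at $0$. By (1.1),

$$f=-z^{-2}(K-\ell)\quad\text{is the best approximant to}\quad\omega=F+f.$$

The function $\omega$ is smooth in $\mathbf D$. For $|z|\ge\frac12$ it equals $z^{-2}(\ell+W)$, where $W=K(e^{-ip\arg L}-1)$. Since $|L||\arg L|\le\frac\pi2|\operatorname{Im}L|$,

$$|W|\le C|1-z|^j|\operatorname{Im}L|,\qquad |\nabla W|\le C|1-z|^{j}\Big(\frac{|\operatorname{Im}L|}{|1-z|}+|L'|\Big).\tag{6.1}$$

**Example 6.1.**

(i) Take $L=1$ and $j=2/p$. Then $\omega\in C^\infty(\overline{\mathbf D})$, and $\omega$ is real-analytic near $\mathbf T$. But $f$ has the singularity $(1-z)^{2/p}$. So for $p>2$ the exponent in Theorem 5.1 cannot be increased.

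(ii) Take $p>2$, $j=2/p$ and $L=\log\frac e{1-z}$. By (6.1), $\omega\in\mathrm{Lip}(2/p)$. But $f\notin\mathrm{Lip}(2/p)$.

(iii) Let $\psi$ be an $\alpha$-majorant with $\alpha<1$ and $\int_0^1\psi(t)\,dt/t=\infty$. Take $j=0$ and
$$L(z)=1+\int_0^1\frac{\psi(t)\,dt}{t+1-z}.$$
Then $|\operatorname{Im}L|+|1-z||L'|\le C\psi(|1-z|)$. By (6.1), $\omega$ has modulus of continuity $O(\psi)$. But $f$ is unbounded. So, for every $p$, the Dini condition in Corollary 4.3 cannot be weakened among such majorants. For $p=1$, compare [KMS, Proposition 7.6].

**Example 6.2.** For every $p$ and all small $\varepsilon>0$, the Lipschitz function

$$\omega=\bar z+\varepsilon v,\qquad v=\frac{(1-\bar z)^2}{1-z},$$

has a best approximant that is not Lipschitz.

Indeed, the best approximant to $\bar z$ is $0$. By Corollary 4.3(a) and uniqueness, $f\to0$ uniformly as $\varepsilon\to0$. So $c=F(1)\ne0$ for small $\varepsilon$. Suppose $f$ were Lipschitz, and put $h=F-c$. Then

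$$g=J(c)+\frac p2|c|^{p-2}\bar h+\Big(\frac p2-1\Big)|c|^{p-4}\bar c^{\,2}h+O(|1-z|^2).$$

Integrate against $\varphi_t$ and use (5.3). The integral $\int v\varphi_t\,dA$ is bounded, since it involves only the first three Taylor coefficients of $\varphi_t/(1-z)$. Hence $\int\bar v\varphi_t\,dA$ must be bounded too. But expanding $(1-\bar z)^{-1}$ in powers of $\bar z$ gives

$$\int_{\mathbf D}\bar v\varphi_t\,dA=\int_0^1\frac{2x(1-x)^2}{(1-tx)^3}\,dx\longrightarrow\infty\qquad(t\to1).$$

Combining these examples with Corollary 4.3, we obtain the following.

**Corollary 6.3.** *Let $1\le p<\infty$ and $0<\alpha\le1$. Every $\omega\in\mathrm{Lip}\,\alpha$ has its best $A^p$ approximant in $\mathrm{Lip}\,\alpha$ if and only if $\alpha<\min(1,2/p)$.*

Our arguments do not address the problems on harmonic approximation in [KMS]. For $p<2$ they also stop at the boundedness of $f'$, which leaves the following open.

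**Question.** If $1\le p<2$ and $\omega\in C^\infty(\overline{\mathbf D})$, must $f'$ be continuous on $\overline{\mathbf D}$?
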